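\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{\zeta}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Hopf lemma in the mean and proper self-maps]{A Hopf lemma in the mean and proper holomorphic self-maps of pseudoconvex domains without Condition R}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a lower bound for the Jacobian that holds uniformly over all proper holomorphic maps between two smoothly bounded pseudoconvex domains in $\cx^n$, $n\geq 2$, whatever their multiplicity. It follows that a proper holomorphic self-map of such a domain is an automorphism if it has a fixed point, or more generally an orbit that does not tend to the boundary. The same conclusion holds for every proper self-map under a topological condition on the domain, or a finiteness condition on its weakly pseudoconvex set. We assume neither Condition R, nor finite type, nor any extension of the map to the closure.
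\end{abstract}
\maketitle

\section{Introduction}

\subsection{Proper self-maps of pseudoconvex domains}
Throughout, $n\geq 2$, and $D$ and $G$ are bounded pseudoconvex domains in $\cx^n$ with $\mathcal{C}^\infty$ boundaries. The set of weakly pseudoconvex points of $\partial D$ is denoted by $W$. A {\em hypersurface} of $D$ is a closed irreducible analytic subset of dimension $n-1$, and it {\em ends in $W$} if its closure meets $\partial D$ only at points of $W$. The {\em branch locus} of a proper holomorphic map $f$ is the zero set of $\det f'$. The iterates of a self-map $f$ are written $f^k$.

Alexander \cite{A} proved that every proper holomorphic self-map of the ball is an automorphism. It is a long-standing conjecture that the same is true for every $D$ as above (see \cite{O1,PSS}). We prove the following.

\begin{thm}\label{thm-main}
A proper holomorphic map $f:D\to D$ is an automorphism in each of the following cases:
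\begin{enumerate}[(i)]
\item some orbit $\{f^k(z)\}_{k\geq 1}$ has an accumulation point in $D$, as happens if $f$ has a fixed or periodic point;
\item for some $j\geq 1$, we have $H^j(D,\cx)\neq 0$ and $\partial D$ contains no complex manifold of dimension $j$, as happens if $H^n(D,\cx)\neq 0$;
\item the branch loci of the maps $f^k$, $k\geq 1$, have only finitely many irreducible components in all, as happens if only finitely many hypersurfaces of $D$ end in $W$.
\end{enumerate}
\end{thm}

\noindent{\em Remark:} The hypotheses allow $\partial D$ to contain analytic discs or Levi-flat open sets. In particular they allow Condition R to fail, as it does on the worm domains \cite{DF2,Ch}. The map $f$ is not assumed to be continuous on $\overline{D}$.

\medskip

Theorem~\ref{thm-main} rests on an estimate for arbitrary proper maps. Let $\delta_G$ denote the distance to $\partial G$, and for $x>0$ put
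\[ \ell(x)=\frac{x}{1+\log^+(1/x)}.\]

\begin{thm}\label{thm-jac}
Every strongly pseudoconvex point of $\partial D$ has a neighborhood $V$ with the following property. For each $z_0\in D\cap V$ there is a constant $c=c(D,G,z_0)>0$ such that
\begin{equation}\label{eq-jac}
\abs{\det f'(z_0)}\geq c\;\ell\big(\delta_G(f(z_0))\big)^{\frac{n+1}{2}}
\end{equation}
for all proper holomorphic maps $f:D\to G$.
\end{thm}

The constant does not depend on the multiplicity of $f$. The automorphisms of the ball show that the exponent $(n+1)/2$ cannot be lowered. Note that strongly pseudoconvex points always exist: a point of $\partial D$ farthest from the origin is one.

\begin{cor}\label{cor-limit}
Let proper holomorphic maps $f_\nu:D\to G$ converge locally uniformly to a map $g$. Then either $g(D)\subset\partial G$, or $g(D)\subset G$ and $\det g'\not\equiv 0$.
\end{cor}

\subsection{Cartan meets Hopf}
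Chakrabarti and Verma \cite{CV} showed that a proper map between equidimensional products of smoothly bounded pseudoconvex domains splits into proper maps of the factors, when the factors of the source satisfy Condition R. They asked whether Condition R is needed, and recalled the conjecture that it can be dropped from the smooth extension theorem of Bell--Catlin \cite{BC} and Diederich--Forn{\ae}ss \cite{DF3}. Once a map has been split, what remains is the rigidity of proper maps of a single smooth factor. Here too, the usual first step is to extend the map smoothly to the boundary.

In this way the self-map conjecture was proved for strongly pseudoconvex domains by Pinchuk \cite{P} and for pseudoconvex domains with real-analytic boundary by Bedford \cite{Bd} (see also \cite{BB}). It is also known for quasi-circular domains of finite type in $\cx^2$ \cite{CPS} and for balanced domains of finite type \cite{J}. The work closest to ours is that of Opshtein \cite{O1}, who studied the dynamics of the smooth boundary extension of $f$. For such maps he obtained case (i) of Theorem~\ref{thm-main} in $\cx^2$. In higher dimensions he excluded the cases in which the limit retract of $f$ is a point or a Riemann surface. Theorem~\ref{thm-main}(i) settles the recurrent case in every dimension and does not require the extension.

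A second line of work begins with H.~Cartan's theorem that a limit of automorphisms is either an automorphism or a map into the boundary \cite[Chapter~5]{N}. It has been generalized to sequences of proper maps of {\em bounded} multiplicity (see \cite{KP}). This does not help with iterates, whose multiplicities grow exponentially. Corollary~\ref{cor-limit} supplies the nondegeneracy of the limit with no bound on multiplicity, and case (i) then follows by Cartan's own argument.

To prove \eqref{eq-jac}, we bound $\det f'$ on the boundary of one fixed disc attached to the strongly pseudoconvex part of $\partial D$. This calls for a lower bound on the normal derivative of $f$ that is independent of $f$. The Hopf lemma would give one if $G$ had a plurisubharmonic defining function. In general one only has the exhaustion of \cite{DF1}, which is comparable to $-\delta_G^{\eta}$ for some $\eta<1$ and gives no information on normal derivatives. The main new ingredient is Proposition~\ref{prop-hopf}, which shows that on any smoothly bounded pseudoconvex domain the required bound holds in the logarithmic mean. Since $\log\abs{\det f'}$ is harmonic on the disc, this is enough.

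\subsection{General Remarks}
We do not settle the smooth extension conjecture, and we do not settle the self-map conjecture in full. The case left open can be described precisely. If $f$ is a non-injective proper self-map of $D$, then by Theorem~\ref{thm-main} and the theorem of \cite{O2}, all its orbits accumulate only on $W$. Moreover the branch loci of its iterates have infinitely many components, and by Lemma~\ref{lem-periodic} below no component of its branch locus is periodic.

The standing hypotheses cannot simply be dropped. The maps $\zeta\mapsto\zeta^k$ show that Theorem~\ref{thm-main} and Corollary~\ref{cor-limit} fail for the disc and for the polydisc. The basins of attraction attached to Latt\`es maps \cite{BL} are bounded pseudoconvex domains in $\cx^2$, strongly pseudoconvex off finitely many circles, that have non-injective proper self-maps with a fixed point. Thus smoothness of the whole boundary matters, although the proof uses only a small piece of the boundary of the source.

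Section~\ref{sec-boundary} collects the facts needed at strongly pseudoconvex points. They are essentially classical (compare \cite{F,DF4,BB}), and we include the short proofs. Section~\ref{sec-estimates} contains the Hopf lemma in the mean and the proof of Theorem~\ref{thm-jac}. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}.

\section{Proper maps near strongly pseudoconvex points}\label{sec-boundary}

\subsection{Known results}
We use the following three theorems.

\begin{result}[{Bell \cite{Be}}]\label{res-bell}
A proper holomorphic map $f:D\to G$ extends smoothly to $\overline{D}$ near each strongly pseudoconvex point of $\partial D$.
\end{result}

\noindent Bell's theorem applies at every point where the local form of Condition R holds, and strongly pseudoconvex points are of this kind. We use it only qualitatively, with no uniformity in $f$.

\begin{result}[{Diederich--Forn{\ae}ss \cite{DF1}}]\label{res-df}
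There is a function $\lambda\in\mathcal{C}(\overline{G})$, plurisubharmonic in $G$, and there are constants $C,\eta>0$, such that $-C\delta_G^{\eta}\leq\lambda<0$ in $G$.
\end{result}

\begin{result}[{Kohn \cite{K}; see \cite[Chapter~6]{CS}}]\label{res-kohn}
If $q\geq 1$, every $\dbar$-closed $(p,q)$-form that is smooth on $\overline{D}$ is $\dbar$ of a form that is smooth on $\overline{D}$.
\end{result}

\subsection{The complex Hessian of a defining function}
Fix smooth defining functions $\rho_D$ of $D$ and $\rho=\rho_G$ of $G$, with $\abs{\rho}\leq 1$ on $\overline{G}$. Write
\[ H(\xi,\xi')=\sum_{j,k}\rho_{j\overline{k}}\,\xi_j\overline{\xi'_k}\]
for the complex Hessian of $\rho$. The form $\alpha$ in the next lemma is a version of D'Angelo's form, whose role in the study of Condition R is explained in \cite{BS}.

\begin{lem}\label{lem-levi}
There are a smooth $(1,0)$-form $\alpha$ on $\overline{G}$ and a constant $C_0$ such that, at every point of $\overline{G}$ and for every $\xi\in\cx^n$,
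\begin{equation}\label{eq-levi}
H(\xi,\xi)\geq 2\Re\big(\partial\rho(\xi)\,\overline{\alpha(\xi)}\big)-C_0\abs{\rho}\abs{\xi}^2 .
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $(1,0)$ vector field $N$ on $\overline{G}$ with $\partial\rho(N)=1$ on $\partial G$, and set
\[ \alpha(\xi)=H(\xi,N)-\tfrac12 H(N,N)\,\partial\rho(\xi).\]
With $\tau=\xi-\partial\rho(\xi)N$, expansion gives
\[ H(\tau,\tau)=H(\xi,\xi)-2\Re\big(\partial\rho(\xi)\,\overline{\alpha(\xi)}\big).\]
On $\partial G$ the vector $\tau$ is complex tangential, so this Hermitian form in $\xi$ is nonnegative there. Its coefficients are smooth on $\overline{G}$, and $\abs{\rho}$ is comparable to $\delta_G$. Hence it is bounded below by $-C_0\abs{\rho}\abs{\xi}^2$.
\end{proof}

\subsection{The Jacobian on the boundary}
On the zero set of a real function $r$, define the Levi determinant
\[ \Lambda[r]=-\det\begin{pmatrix}0& r_{\overline{k}}\\ r_j& r_{j\overline{k}}\end{pmatrix},\]
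and put $\Lambda_D=\Lambda[\rho_D]$, $\Lambda_G=\Lambda[\rho_G]$. These are continuous nonnegative functions on $\partial D$ and $\partial G$, and $\Lambda_D$ vanishes exactly on $W$.

\begin{lem}\label{lem-boundary}
Let $f:D\to G$ be a proper holomorphic map, and let $u=\det f'$. Near each point of $\partial D\setminus W$ we have $\rho_G\circ f=a\rho_D$ with $a$ smooth and positive, and
\begin{equation}\label{eq-levidet}
\abs{u}^2\,(\Lambda_G\circ f)=a^{n+1}\Lambda_D\quad\text{on }\partial D\setminus W.
\end{equation}
In particular $u$ has no zeros on $\partial D\setminus W$, and every component of the branch locus of $f$ ends in $W$.
\end{lem}

\begin{proof}
Let $p\in\partial D\setminus W$. By Result~\ref{res-bell} and properness, $v=-\rho_G\circ f$ is smooth on $\overline{D}$ near $p$, positive in $D$ and zero on $\partial D$. So $\rho_G\circ f=a\rho_D$ with $a$ smooth. Applying \eqref{eq-levi} to the vectors $f_{z_j}$ and summing over $j$, we obtain
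\[ \tfrac14\Delta v\leq 2\sum_j\Re\big(v_{z_j}\overline{\alpha(f_{z_j})}\big)+C_0\,v\sum_j\abs{f_{z_j}}^2 .\]
The coefficients of this linear inequality are bounded near $p$, so the classical Hopf lemma gives $a(p)>0$.

By the chain rule, $\Lambda[\rho_G\circ f]=\abs{u}^2(\Lambda_G\circ f)$. By row and column operations, $\Lambda[a\rho_D]=a^{n+1}\Lambda_D$ on $\partial D$. This proves \eqref{eq-levidet}. Its right side is positive, and the remaining assertions follow.
\end{proof}

\subsection{A cap that no branch locus can enter}\label{sec-cap}
Fix $p\in\partial D\setminus W$. There are holomorphic coordinates $\xi=(\xi_1,\dots,\xi_n)$ on a coordinate ball $B$ centered at $p$ in which $D\cap B$ is convex, $\partial D\cap B$ is strongly convex, and $\Re\xi_n\leq-\kappa\abs{\xi}^2$ on $\overline{D}\cap B$ for some $\kappa>0$. For small $\epsilon>0$, the set
\[ \Gamma=\overline{D}\cap B\cap\{\Re\xi_n\geq-\epsilon\}\]
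is compact and disjoint from $W$. Put $V=B\cap\{\Re\xi_n>-\epsilon\}$.

\begin{lem}\label{lem-cap}
For every proper holomorphic map $f:D\to G$, the function $\det f'$ has no zeros on $\Gamma$.
\end{lem}

\begin{proof}
Let $Z$ be the branch locus of $f$. By Lemma~\ref{lem-boundary}, $Z\cap\Gamma$ is a compact subset of $D$. If it is nonempty, let $M$ be the maximum of $\Re\xi_n$ on it. This is also the maximum of $\Re\xi_n$ on $Z\cap B$. By the maximum principle, $\xi_n$ is constant on an irreducible component of $Z\cap B$ passing through a maximum point. That component is a closed subset of the compact set $Z\cap\Gamma$. It is therefore a compact analytic subset of $\cx^n$ of dimension $n-1\geq 1$, which is impossible.
\end{proof}

\section{Estimates on discs attached to the boundary}\label{sec-estimates}

Let $\D$ be the unit disc. A {\em disc attached to $\partial G$} is a $\mathcal{C}^1$ map $\psi:\overline{\D}\to\overline{G}$, holomorphic in $\D$, with $\psi(\D)\subset G$ and $\psi(\partial\D)\subset\partial G$. We write $\partial_r$ for the radial derivative on $\overline{\D}$.

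\begin{prop}[Hopf lemma in the mean]\label{prop-hopf}
There is a constant $C$, depending only on $G$ and $\rho$, such that every disc $\psi$ attached to $\partial G$ satisfies
\[ \frac{1}{2\pi}\int_0^{2\pi}\log\partial_r(\rho\circ\psi)(e^{i\theta})\,d\theta\;\geq\;\log\ell\big(\delta_G(\psi(0))\big)-C.\]
\end{prop}

\noindent We first deduce Theorem~\ref{thm-jac} and Corollary~\ref{cor-limit}, and return to the proposition in Section~\ref{sec-means}.

\begin{proof}[Proof of Theorem~\ref{thm-jac}]
Let $\Gamma$ and $V$ be as in Section~\ref{sec-cap}, and let $z_0\in D\cap V$. In the coordinates $\xi$, intersect $D\cap B$ with the complex line through $z_0$ parallel to the $\xi_1$-axis. Since $\xi_n$ is constant on this line, the slice is a convex planar domain whose closure lies in $\Gamma$. The line passes through an interior point of a convex domain, so it meets $\partial D$ transversally, and the slice has smooth boundary. Its Riemann map is a smooth disc $\varphi:\overline{\D}\to\Gamma$ attached to $\partial D$, with $\varphi(0)=z_0$. This disc is now fixed, and the constants below do not depend on $f$.

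Let $f:D\to G$ be proper, and let $u$ and $a$ be as in Lemma~\ref{lem-boundary}. By Result~\ref{res-bell} and Lemma~\ref{lem-cap}, the function $\log\abs{u\circ\varphi}$ is harmonic in $\D$ and continuous on $\overline{\D}$. Now $\Lambda_D$ has a positive minimum on $\varphi(\partial\D)$, and $\Lambda_G$ is bounded on $\partial G$. So \eqref{eq-levidet} and the mean value property give
\begin{equation}\label{eq-mean}
\log\abs{u(z_0)}^2\geq\frac{n+1}{2\pi}\int_0^{2\pi}\log a(\varphi(e^{i\theta}))\,d\theta-C.
\end{equation}
The map $\psi=f\circ\varphi$ is a disc attached to $\partial G$, with $\psi(0)=f(z_0)$. On $\partial\D$ we have
\[ \partial_r(\rho_G\circ\psi)=(a\circ\varphi)\,\partial_r(\rho_D\circ\varphi)\leq C\,(a\circ\varphi).\]
Combining this with Proposition~\ref{prop-hopf} and \eqref{eq-mean}, we get
\[ \log\abs{u(z_0)}^2\geq(n+1)\log\ell\big(\delta_G(f(z_0))\big)-C,\]
which is \eqref{eq-jac}.
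\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-limit}]
Let $\lambda$ be as in Result~\ref{res-df}. The function $\lambda\circ g$ is a locally uniform limit of negative plurisubharmonic functions. By the maximum principle it is either identically zero or everywhere negative. In the first case $g(D)\subset\partial G$. In the second case $g(D)\subset G$, and letting $\nu\to\infty$ in \eqref{eq-jac} for $f_\nu$ shows that $\det g'(z_0)\neq 0$.
\end{proof}

\subsection{Circular means}\label{sec-means}
The first-order term in \eqref{eq-levi} is what stands in the way of the usual Hopf lemma. Along a disc it has size $\abs{\psi'}$, and $\abs{\psi'}$ has no uniformly bounded integral along radii. After averaging over circles, however, this term is controlled by integrals of $\abs{\psi'}^2$, and these are controlled because $\psi$ is bounded.

For a function $F$ on $\D$ and for $t<0$, put
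\[ \av{F}(t)=\frac{1}{2\pi}\int_0^{2\pi}F(e^{t+i\theta})\,d\theta .\]
With $\zeta=e^{t+i\theta}$ we have $\partial_t+i\partial_\theta=2\zb\,\partial_{\zb}$ and $\partial_t-i\partial_\theta=2\zeta\,\partial_\zeta$. Hence, for smooth $F$,
\begin{equation}\label{eq-calculus}
\av{F}'=2\av{\zeta F_\zeta},\qquad\av{\zeta F}'=2\av{\abs{\zeta}^2F_{\zb}}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-hopf}]
The constants $C_1,C_2,C_3$ below depend only on $G$ and $\rho$. On $\D$ define the smooth functions
\[ v=-\rho\circ\psi>0,\qquad h=\log v,\qquad A=\sum_j(\alpha_j\circ\psi)\,\psi_j',\qquad Q=h_\zeta-A,\]
where $\alpha=\sum_j\alpha_j\,dw_j$ is the form of Lemma~\ref{lem-levi}.

\medskip

{\em Step 1: a pointwise inequality.} Taking $\xi=\psi'$ in \eqref{eq-levi} gives
\[ v_{\zeta\zb}\leq 2\Re(v_\zeta\overline{A})+C_0v\abs{\psi'}^2.\]
Therefore
\[ h_{\zeta\zb}=\frac{v_{\zeta\zb}}{v}-\abs{h_\zeta}^2\leq-\abs{Q}^2+\abs{A}^2+C_0\abs{\psi'}^2 .\]
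Since $\psi$ is holomorphic,
\[ A_{\zb}=\sum_{j,k}\Big(\frac{\partial\alpha_j}{\partial\overline{w}_k}\circ\psi\Big)\psi_j'\,\overline{\psi_k'}.\]
Thus $\abs{A}^2$ and $\vert A_{\zb}\vert$ are both bounded by a constant times $\abs{\psi'}^2$. So there is a $C_1$ with
\begin{equation}\label{eq-pointwise}
\Re Q_{\zb}\leq-\abs{Q}^2+C_1\abs{\psi'}^2,\qquad\vert A_{\zb}\vert\leq C_1\abs{\psi'}^2 .
\end{equation}

\medskip

{\em Step 2: a Riccati inequality for the means.} Put $E=C_1\langle\abs{\psi}^2\rangle'$. By \eqref{eq-calculus}, $E'=4C_1\langle\abs{\zeta\psi'}^2\rangle$, and $E(t)\to 0$ as $t\to-\infty$. Hence $E\geq 0$, and
\begin{equation}\label{eq-energy}
\int_{-\infty}^0E\,dt\leq C_1\sup_{w\in G}\abs{w}^2=:C_2 .
\end{equation}
By \eqref{eq-calculus} and \eqref{eq-pointwise}, the derivative of $2\av{\zeta A}$ has modulus at most $E'$. Since $\av{\zeta A}\to 0$ as $t\to-\infty$, it follows that $\abs{2\av{\zeta A}}\leq E$.

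Let $\beta=2\Re\av{\zeta Q}$ and $\gamma=\beta-E$. Then
\begin{equation}\label{eq-hprime}
\av{h}'=\beta+2\Re\av{\zeta A}\geq\gamma .
\end{equation}
By \eqref{eq-calculus}, \eqref{eq-pointwise} and the Cauchy--Schwarz inequality,
\[ \beta'=4\av{\abs{\zeta}^2\Re Q_{\zb}}\leq-4\av{\abs{\zeta Q}^2}+E'\leq-\beta^2+E'.\]
Consequently
\begin{equation}\label{eq-riccati}
\gamma'\leq-(\gamma+E)^2\leq-\gamma^2-2E\gamma .
\end{equation}

\medskip

{\em Step 3: concavity.} Fix $t_1<0$, and for $t_1\leq t<0$ set
\[ y(t)=\exp\int_{t_1}^t\gamma,\qquad P(t)=\exp\Big(2\int_{-\infty}^tE\Big),\qquad s(t)=\int_t^0\frac{d\tau}{P(\tau)} .\]
By \eqref{eq-riccati}, $y''=(\gamma'+\gamma^2)y\leq-2Ey'$, that is, $(Py')'\leq 0$. This says that $y$ is a concave function of $s$ on the interval $(0,s(t_1)]$. Since $y$ is positive, $y/s$ is nonincreasing in $s$. Also $y(t_1)=1$, and $1\leq P\leq e^{2C_2}$ by \eqref{eq-energy}. Hence
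\[ y(t)\geq\frac{s(t)}{s(t_1)}\geq e^{-2C_2}\frac{\abs{t}}{\abs{t_1}} .\]
By \eqref{eq-hprime}, $\av{h}(t)-\av{h}(t_1)\geq\log y(t)$. We conclude that
\begin{equation}\label{eq-monotone}
\av{\log\frac{v}{\abs{t}}}(t)\geq\av{\log v}(t_1)-\log\abs{t_1}-2C_2\qquad(t_1\leq t<0).
\end{equation}

\medskip

{\em Step 4: the two ends.} By the Cauchy estimates there is a $C_3\geq 1$ such that $\abs{v(\zeta)-v(0)}\leq C_3\abs{\zeta}$ for $\abs{\zeta}\leq\frac12$. Choose $t_1$ by $e^{t_1}=v(0)/(2C_3)$, which is at most $\frac12$. Then $v\geq v(0)/2$ on the circle $\abs{\zeta}=e^{t_1}$. So the right side of \eqref{eq-monotone} is at least
\[ \log\frac{v(0)}{2\log(2C_3/v(0))}-2C_2\;\geq\;\log\ell\big(\delta_G(\psi(0))\big)-C,\]
where we have used that $\abs{\rho}$ is comparable to $\delta_G$.

As $t\to 0$, the quotient $v(e^{t+i\theta})/\abs{t}$ converges uniformly to $\partial_r(\rho\circ\psi)(e^{i\theta})$, and in particular it stays bounded above. By Fatou's lemma, the upper limit of the left side of \eqref{eq-monotone} is at most the mean of $\log\partial_r(\rho\circ\psi)$ over $\partial\D$. This proves the proposition.
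\end{proof}

\subsection{A uniform bound for the order of branching}
For a closed ball $K$ in a domain $\Omega$, let $\Phi_{K,\Omega}$ be the upper semicontinuous regularization of the supremum of all plurisubharmonic functions on $\Omega$ that are $\leq 0$ on $\Omega$ and $\leq-1$ on $K$. It is plurisubharmonic, nonpositive, and equal to $-1$ in the interior of $K$. Hence it is negative everywhere. Directly from the definition, for a plurisubharmonic function $h\leq 0$ on $\Omega$ and a number $b>0$,
\begin{equation}\label{eq-extremal}
h\leq-b\ \text{ on }K\quad\Longrightarrow\quad h\leq b\,\Phi_{K,\Omega}\ \text{ on }\Omega .
\end{equation}
From now on $z_0$ is a fixed point of $D$ at which \eqref{eq-jac} holds.

\begin{prop}\label{prop-order}
For each $x\in D$ there is a constant $C_x$ such that, for every proper holomorphic map $f:D\to G$, the order of vanishing of $\det f'$ at $x$ is at most
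\[ C_x\Big(1+\log^+\frac{1}{\delta_G(f(z_0))}\Big).\]
\end{prop}

\begin{proof}
Choose a domain $\Omega\Subset D$ containing $z_0$ and a ball $B(x,2r)$, and let $K=\overline{B(x,r)}$. By the Cauchy estimates, $u=\det f'$ satisfies $\abs{u}\leq M$ on $\Omega$, with $M$ independent of $f$. If $u$ vanishes to order $N\geq 1$ at $x$, the Schwarz lemma gives $\abs{u}\leq 2^{-N}M$ on $K$. By \eqref{eq-extremal},
\[ \log\frac{\abs{u(z_0)}}{M}\leq N\,(\log 2)\,\Phi_{K,\Omega}(z_0).\]
Since $\Phi_{K,\Omega}(z_0)<0$, the assertion follows from \eqref{eq-jac}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Let $f:D\to D$ be a proper holomorphic map, of multiplicity $m$. A proper holomorphic map is onto, so it suffices to show that $f$ is injective. We apply the preceding results with $G=D$ to the iterates of $f$.

\subsection{Orbits that do not tend to the boundary}
Assume (i). By Montel's theorem, there is a subsequence $f^{k_\nu}$ converging locally uniformly to a map $g$ that takes some value in $D$. By Corollary~\ref{cor-limit}, $g(D)\subset D$ and $\det g'\not\equiv 0$. In particular $g(D)$ has nonempty interior.

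The rest is Cartan's argument. Let $l_\nu=k_{\nu+1}-k_\nu\geq 1$. Along a subsequence of indices $\nu$, the maps $f^{l_\nu}$ converge locally uniformly to a holomorphic map $\chi:D\to\overline{D}$. Passing to the limit in $f^{l_\nu}\circ f^{k_\nu}=f^{k_{\nu+1}}$ gives $\chi\circ g=g$. Thus $\chi$ is the identity on an open set, and hence on $D$. If $f(z)=f(z')$, then $f^{l_\nu}(z)=f^{l_\nu}(z')$ for all $\nu$, and in the limit $z=z'$. This proves case (i).

\subsection{Domains with cohomology}
Assume (ii). We show that (i) holds. Suppose not, and let $g$ be the limit of a subsequence $f^{k_\nu}$, so that $g(D)\subset\partial D$. If $g$ had rank at least $j$ at some point, its image would contain a complex manifold of dimension $j$. So $g$ has rank less than $j$ everywhere.

Every class in the finite-dimensional space $H^j(D,\cx)$ is represented by a closed form $\omega$ that is smooth on $\overline{D}$. We may take $\omega$ to be of type $(j,0)$. Indeed, let $q$ be the largest antiholomorphic degree occurring in $\omega$. The component of type $(j-q,q)$ is $\dbar$-closed. If $q\geq 1$, it equals $\dbar\sigma$ with $\sigma$ smooth on $\overline{D}$, by Result~\ref{res-kohn}. Replacing $\omega$ by $\omega-d\sigma$ lowers $q$, and we repeat.

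The coefficients of $\omega$ are bounded, and the $j\times j$ minors of $(f^{k_\nu})'$ tend to zero locally uniformly. Hence $(f^{k_\nu})^*\omega\to 0$ locally uniformly, and the periods of these forms tend to zero. This shows that $(f^*)^{k_\nu}\to 0$ as endomorphisms of $H^j(D,\cx)$.

On the other hand, $f$ is a proper map of degree $m\neq 0$ of an oriented manifold, so $f^*$ is injective by Poincar\'e duality. It also preserves the lattice of integral classes. Therefore $\abs{\det f^*}\geq 1$ on the nonzero space $H^j(D,\cx)$, which is a contradiction. This proves case (ii).

\subsection{The branch loci of the iterates}
We first bound the speed at which an orbit can approach the boundary.

\begin{lem}\label{lem-speed}
There is a constant $C$ such that $\delta_D(f^k(z_0))\geq e^{-Ck}$ for all $k\geq 1$.
\end{lem}

\begin{proof}
Let $\Phi=\Phi_{K,D}$ for some closed ball $K\subset D$. The function $\Phi\circ f$ is plurisubharmonic and negative, so it is at most $-b$ on $K$ for some $b>0$. By \eqref{eq-extremal}, $\Phi\circ f\leq b\,\Phi$. By induction, $\Phi\circ f^k\leq b^k\Phi$.

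Let $\lambda$ be the function of Result~\ref{res-df} for $D$, multiplied by a positive constant so that $\lambda\leq-1$ on $K$. Then $\lambda\leq\Phi$, and so
\[ C\,\delta_D(f^k(z_0))^{\eta}\geq-\lambda(f^k(z_0))\geq-\Phi(f^k(z_0))\geq b^k\abs{\Phi(z_0)}.\]
The lemma follows.
\end{proof}

We recall the ramification index. A proper holomorphic map $F:D\to D$ sends each hypersurface $X$ onto a hypersurface $F(X)$. Near a generic point of $X$ and its image there are coordinates in which $X=\{z_1=0\}$ and $F(z)=(z_1^{e},z_2,\dots,z_n)$. The integer $e=e(F,X)$ is the multiplicity of $X$ in the pullback of the divisor $F(X)$. It is therefore multiplicative under composition, and $\det F'$ vanishes along $X$ to order exactly $e-1$.

\begin{lem}\label{lem-periodic}
If $X$ is a component of the branch locus of $f$, then $f^N(X)\neq X$ for every $N\geq 1$.
\end{lem}

\begin{proof}
Suppose that $f^N(X)=X$. Since $e(f^N,X)\geq e(f,X)\geq 2$, we have $e(f^{Nk},X)\geq 2^k$ for all $k$. So at a fixed point $x$ of $X$, the Jacobian of $f^{Nk}$ vanishes to order at least $2^k-1$. By Proposition~\ref{prop-order} and Lemma~\ref{lem-speed}, this order is at most a constant times $k$. This is false for large $k$.
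\end{proof}

The next lemma is well known, and the use of the fundamental group goes back to Pinchuk \cite{P}. We give a proof that needs no boundary values.

\begin{lem}\label{lem-unbranched}
If the branch locus of $f$ is empty, then $m=1$.
\end{lem}

\begin{proof}
In this case $f^k$ is a covering map with $m^k$ sheets, so the image of $\pi_1(D)$ under $f^k$ has index $m^k$. Let $D_0=\{\rho_D\leq-\epsilon\}$, with $\epsilon>0$ so small that the inclusions $D_0\subset D\subset\overline{D}$ are homotopy equivalences. Since $\overline{D}$ is a retract of a neighborhood in $\cx^n$, any two maps $D_0\to\overline{D}$ that are sufficiently close in the uniform norm are homotopic. By Montel's theorem this applies to $f^k$ and $f^l$ for some $k<l$. These two self-maps of $D$ are therefore homotopic, so $m^k=m^l$ and $m=1$.
\end{proof}

Now assume (iii), and let $\mathcal{X}$ be the finite set of components of the branch loci of the iterates. By Lemma~\ref{lem-boundary}, every member of $\mathcal{X}$ ends in $W$, which justifies the last clause of (iii).

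Suppose that the branch locus of $f$ has a component $X_0$. Since $f$ is finite and onto, we can choose hypersurfaces $X_1,X_2,\dots$ with $f(X_i)=X_{i-1}$. By the chain rule, the Jacobian of $f^{i+1}$ vanishes on $X_i$, so $X_i\in\mathcal{X}$ for all $i$. Hence $X_i=X_{i+N}$ for some $i\geq 0$ and $N\geq 1$. Applying $f^i$ gives $X_0=X_N$, and therefore $f^N(X_0)=f^N(X_N)=X_0$. This contradicts Lemma~\ref{lem-periodic}.

So the branch locus of $f$ is empty, and $f$ is injective by Lemma~\ref{lem-unbranched}. This proves case (iii), and with it Theorem~\ref{thm-main}. \qed

\end{document}
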